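\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\fa}{\textup{f.a.}$^+$}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\LIN}{\mathsf{LIN}}
\newcommand{\LNP}{\mathsf{LNP}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\OW}{\mathsf{OW}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathcal C}

\title[On a Question of Pakhomov and Visser]{On a Question of Pakhomov and Visser:\\ Finite Axiomatizability with Finite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A recursively enumerable theory without finite models has a finitely axiomatized conservative extension. If a theory with finite models has such an extension, then its finite models form an NP set. Pakhomov and Visser asked whether this is the only additional obstruction.

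We prove that it is the only one for theories axiomatized with boundedly many variables, and for theories whose finite models are effectively nowhere dense. Assuming that some function with linear-size circuits is exponentially hard to invert, we prove that it is not the only one in general: the least number principle for ordered graphs is a counterexample. Under the same assumption we locate the exact boundary. An NP class of graphs that is closed under subgraphs is the class of finite models of a counterexample iff it is not effectively nowhere dense.
\end{abstract}

\maketitle

\section{The Question}
\noindent Call a theory \fa\ if it has a finitely axiomatized conservative extension in some expanded language. Kleene \cite{Kle} and Craig \& Vaught \cite{CV} proved that every recursively enumerable theory without finite models is \fa. In their paper on Krajewski's question, Pakhomov and Visser point out that, by Fagin's Theorem, the finite models of an \fa\ theory form an NP set. The first question on their list \cite[Q1]{PV} comes to this.
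\begin{quote}
Suppose $U$ is recursively enumerable and its finite models can be recognized in nondeterministic polynomial time. Can $U$ still fail to be \fa?
\end{quote}

\noindent
We show that the answer is \emph{yes}, provided that there are exponentially hard one-way functions with linear-size circuits. We call this hypothesis $\OW$. An example is the least number principle for linearly ordered graphs, which holds in every finite ordered graph. See Corollary~\ref{ordered}. So, under $\OW$, induction on a possibly finite ordering has no analogue of the passage from $\mathsf{PA}$ to $\mathsf{ACA}_0$.

In the other direction, we show that the Kleene-Craig-Vaught Theorem and Fagin's Theorem have a common generalization for two large classes of theories. A recursively enumerable $U$ with an NP set of finite models is \fa\ if its axioms use boundedly many variables (Section~\ref{existence}). It is also \fa\ if its finite models are effectively nowhere dense, for example planar or of bounded degree (Section~\ref{sparse}). In the second case nothing is assumed about the form of the axioms or about the infinite models. Our main result, Theorem~\ref{main}, says that for classes of graphs closed under subgraphs the two directions meet exactly.

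The existence results are unconditional. The counterexamples depend on $\OW$, and we have not been able to remove this hypothesis. What we prove outright is that a finite conservative extension of the least number principle would solve a constant fraction of the solvable instances of every linear-size search problem, by a constant number of look-ups in small tables. See Theorem~\ref{search}.

The closest earlier existence results that we know of are in \cite[Section 3]{PV}. They cover theories whose finite models all satisfy one sentence of the original language that implies the theory. Our boundary is the one known for the complexity of first-order model checking \cite{GKS,DKT}, and we use the decomposition of Grohe, Kreutzer and Siebertz \cite{GKS}. An efficient algorithm does not by itself give a finite axiomatization, since the axioms must also be sound in infinite models. For the counterexamples we use the student-teacher reading of Herbrand's Theorem \cite{KPT}. The idea of defeating the student with a Nisan-Wigderson design \cite{NW} is due to Kraj\'{\i}\v{c}ek \cite{Kra}, and our use of hashing follows Impagliazzo and Levin \cite{IL}.

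\section{Preliminaries}
Signatures are finite and relational, with symbols of positive arity. Identity belongs to the logic. A theory is given by a set of axioms. We write $\Sigma$ for the signature of the theory $U$ under discussion and $\Fin(U)$ for the class of its finite models. We reserve $A$ for $\Sigma$-sentences, while $\alpha,\beta,\gamma$ may contain further symbols. A structure \emph{expands to} $\alpha$ if it has an expansion satisfying $\alpha$. For finite $\M$, the sentence $\mathsf D_\M$ describes $\M$ up to isomorphism.

A sentence has \emph{width} $c$ if it uses at most $c$ distinct variables and all symbols of its signature have arity at most $c$. Up to renaming of variables, the sentences of width $c$ are closed under the connectives.

\subsection{Theories}
We write $\LIN$ for the axioms of linear order and $\mathsf{INF}$ for the scheme saying that the domain is infinite. The \emph{least number principle} for a signature containing $<$ consists of $\LIN$ and the universal closures of all formulas
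\[ \exists x\,\varphi(x) \to \exists x\,(\varphi(x)\wedge\forall y<x\,\neg\,\varphi(y)). \]
Its finite models are all the finite linearly ordered structures. The theory $\LNP$ is the least number principle for the signature $\Lambda:=\{<,Q\}$, where $Q$ is $5$-ary.

The theory $\TN$ is a variant of Friedman's theory of a number; compare \cite[Section 2.1]{PV}. It says that $<$ is a linear order with a least element $0$, in which every non-maximal element has an immediate successor. It has ternary symbols $\mathsf{add}$ and $\mathsf{mul}$ with the following axioms, where $y'$ is the successor of a non-maximal $y$.
\begin{itemize}
\item $\mathsf{add}(x,0,z)\leftrightarrow z=x$ and $\mathsf{mul}(x,0,z)\leftrightarrow z=0$.
\item $\mathsf{add}(x,y',z)\leftrightarrow\exists w\,(\mathsf{add}(x,y,w)\wedge z\text{ is the successor of }w)$.
\item $\mathsf{mul}(x,y',z)\leftrightarrow\exists w\,(\mathsf{mul}(x,y,w)\wedge\mathsf{add}(w,x,z))$.
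\end{itemize}
Every non-empty finite initial segment of $\mathbb N$ is a model of $\TN$, and every infinite model has $\mathbb N$ as an initial segment. Each recursively enumerable relation has a $\Sigma_1$-definition in this language, with variables as bounds. Such formulas persist from an initial segment to the whole structure.

\subsection{Conservative Extensions}
A sentence $\alpha\vdash U$ is \emph{conservative} over $U$ if $U$ proves all its $\Sigma$-consequences. It is \emph{model-conservative} if every model of $U$ expands to $\alpha$. We use two classical results.

\begin{fact}[\cite{CV}]\label{cv}
A recursively enumerable theory without finite models has a finitely axiomatized model-conservative extension.
\end{fact}

\begin{fact}[\cite{Fag}]\label{fagin}
An isomorphism-closed class of finite $\Sigma$-structures is in \textup{NP} iff, for some sentence $\nu$, it consists of the finite $\Sigma$-structures that expand to $\nu$.
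\end{fact}

\noindent
The following simple observation confines our problem to the finite models. It also gives a negative answer to \cite[Q2]{PV}.

\begin{lemma}\label{reduce}
For recursively enumerable $U$, the following are equivalent.
\begin{enumerate}[a.]
\item $U$ is \fa.
\item There is an $\alpha\vdash U$ to which every finite model of $U$ expands.
\item $U$ has a finitely axiomatized model-conservative extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\alpha$ is conservative over $U$. If a finite $\M$ does not expand to $\alpha$, then $\alpha\vdash\neg\,\mathsf D_\M$, so $\M$ is not a model of $U$. Thus (a) implies (b). Given $\alpha$ as in (b), let $\beta$ be provided by Fact~\ref{cv} for $U+\mathsf{INF}$. Then $\alpha\vee\beta$ witnesses (c). That (c) implies (a) is clear.
\end{proof}

\noindent
Extra predicates can simulate polynomially many extra elements. If $P$ is unary, the \emph{$P$-part} of a structure is the $\Sigma$-reduct of its substructure on $P$.

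\begin{lemma}\label{room}
Let $\gamma$ be a sentence of width $c$ whose signature contains $\Sigma$ and $P$, and let $e\geq 2$. We can compute a sentence $\gamma^{[e]}$ of width $ec$ such that a $\Sigma$-structure $\M$ expands to $\gamma^{[e]}$ iff $\M$ is the $P$-part of a model of $\gamma$ with at most $|\M|^e$ elements.
\end{lemma}

\begin{proof}
Replace each variable of $\gamma$ by $e$ variables and each $b$-ary symbol by a fresh $eb$-ary one. Read identity componentwise and relativize to a fresh $e$-ary domain predicate. Add that the domain contains the diagonal, that the copy of $P$ is the diagonal, and that on the diagonal the copies of the $\Sigma$-relations agree with the originals.
\end{proof}

\subsection{Graphs}
Graphs are undirected and loop-free. Classes of graphs consist of finite graphs and are closed under isomorphism. The \emph{Gaifman graph} of a structure joins two distinct elements if they occur together in a tuple of one of its relations. We obtain $K_t^{(r)}$ from the complete graph on $t$ vertices by replacing each edge by a path with $r$ inner vertices.

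A class $\CC$ is \emph{effectively nowhere dense} if there is a recursive function $t$ such that, for all $r\geq0$, no member of $\CC$ has $K^{(r)}_{t(r)}$ as a subgraph. This is equivalent to the definition by shallow minors used in \cite{GKS}, by Ramsey's Theorem and the explicit bounds of \cite[Chapter 5]{NO}. Classes of bounded degree and classes excluding a minor are examples.

A graph has \emph{$\rho$-depth} $0$ if it has no edges. It has $\rho$-depth at most $\ell+1$ if every induced subgraph $H$ of radius at most $\rho$ has a vertex $s$ such that $H$ without the edges at $s$ has $\rho$-depth at most $\ell$.

\begin{fact}[{\cite[Theorem 4.2 and Section 6]{GKS}}]\label{gks}
Let $\CC$ be effectively nowhere dense, and let $G$ range over the subgraphs of members of $\CC$.
\begin{enumerate}[a.]
\item From $\rho$ we can compute a bound on the $\rho$-depth of all $G$.
\item From $r$ and a rational $\varepsilon>0$ we can compute a number $D\geq1$ such that every $G$ with at most $n$ vertices has a family $\mathcal X$ of vertex sets with these properties. Each ball of radius $r$ lies in a member of $\mathcal X$. Each member induces a subgraph of radius at most $2r$. Each vertex lies in at most $Dn^\varepsilon$ members.
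\end{enumerate}
\end{fact}

\noindent
Part (a) is the theorem on the splitter game, with Splitter's vertices removed one at a time. In \cite{GKS}, part (b) is stated for graphs above a computable size. For the smaller graphs we take the balls themselves.

\subsection{Circuits}
Circuits are Boolean, with fan-in two. Their size is the number of nodes, inputs and outputs included. Our hypothesis is the following.
\begin{quote}
$\OW$. There are $C$, $\delta>0$ and functions $f_m$ on $\{0,1\}^m$, with circuits of size at most $Cm$, such that, for all large $m$, no circuit of size at most $2^{\delta m}$ finds an $f_m$-preimage of $f_m(x)$ for more than a fraction $2^{-\delta m}$ of the $x$.
\end{quote}
A well-known candidate is Goldreich's function \cite{Gol}.

A random function $h$ is \emph{pairwise independent} if $(h(x),h(x'))$ is uniformly distributed whenever $x\neq x'$.

\begin{fact}[\cite{IKOS}]\label{hash}
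For all $\ell\leq m$, there is a pairwise independent random function $\{0,1\}^m\to\{0,1\}^\ell$ that always has a circuit of size $O(m)$.
\end{fact}

\noindent
A \emph{$(w,T)$-network} is a sequence of at most $T$ gates. Each gate reads at most $w$ bits, at fixed positions among the inputs and the outputs of earlier gates, and it produces at most $w$ bits by an arbitrary table. The output of the network is a fixed selection of the bits. Such a network can be simulated with $O(Tw2^w)$ Boolean gates. Conversely, by grouping consecutive gates, we turn a circuit of size $s$ into a $(w,\lceil s/\lfloor w/2\rfloor\rceil)$-network.

\section{Existence}\label{existence}
In an infinite model we can code all assignments by single elements, so that one satisfaction predicate serves for all formulas. In a finite model this is impossible. We show that the number of variables is the only difficulty that results.

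Let $\mathcal K$ be a class of finite $\Sigma$-structures. A \emph{certificate for $A$ over $\mathcal K$} is a sentence $\alpha$ such that $\alpha\vdash A$ and every member of $\mathcal K$ that satisfies $A$ expands to $\alpha$. Note that the first demand concerns all models of $\alpha$, finite or not.

\begin{theorem}\label{criterion}
A recursively enumerable theory $U$ is \fa\ iff both of the following hold.
\begin{enumerate}[i.]
\item $\Fin(U)$ is in \textup{NP}.
\item For some $c$, we can compute from each axiom $A$ of $U$ a certificate $\alpha_A$ of width $c$ for $A$ over $\Fin(U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $U$ is \fa. The sentence $\alpha$ of Lemma~\ref{reduce}(b) is a certificate for all axioms at once, and (i) follows from Fact~\ref{fagin}.

Conversely, assume (i) and (ii). Add to $\Sigma$ a countable stock of symbols of each arity $\leq c$. We arrange that the $\alpha_A$ take their extra symbols from disjoint parts of this stock, and that they use only the variables $\vec x=x_1,\dots,x_c$ and the operations $\neg,\wedge,\exists$. Let $\varphi_0,\varphi_1,\dots$ be an effective list of all formulas of this kind. Take a $(c+1)$-ary symbol $\sat$ and consider the following clauses.
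\begin{enumerate}[1.]
\item $\sat(i,\vec x)\leftrightarrow\eta$, if $\varphi_i$ is the atomic $\Sigma$-formula $\eta$.
\item $\sat(i,\vec x)\leftrightarrow\sat(j,x_{\sigma1},\dots,x_{\sigma c})$, if $\varphi_j$ is atomic and the substitution $x_l\mapsto x_{\sigma l}$ turns it into $\varphi_i$. Here $\sigma$ is any map of $\{1,\dots,c\}$ to itself.
\item $\sat(i,\vec x)\leftrightarrow\neg\,\sat(j,\vec x)$, if $\varphi_i=\neg\,\varphi_j$.
\item $\sat(i,\vec x)\leftrightarrow(\sat(j,\vec x)\wedge\sat(k,\vec x))$, if $\varphi_i=(\varphi_j\wedge\varphi_k)$.
\item $\sat(i,\vec x)\leftrightarrow\exists x_l\,\sat(j,\vec x)$, if $\varphi_i=\exists x_l\,\varphi_j$.
\item $\sat(i,\vec x)$, if $\varphi_i$ is one of the $\alpha_A$.
\end{enumerate}
If we read $i,j,k$ as variables, there are only finitely many clauses $\kappa$. For each of them the side condition is recursively enumerable. Let $W_\kappa(i,j,k)$ be a $\Sigma_1$-definition of it. Let $\nu$ be given by Fact~\ref{fagin} for $\Fin(U)$. Using fresh symbols for $\TN$, we put
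\[ \alpha:=\nu\wedge\TN\wedge\bigwedge_\kappa\forall i,j,k\,(W_\kappa(i,j,k)\to\forall\vec x\,\kappa). \]

Let $\M$ be a finite model of $U$, with domain $\{0,\dots,n-1\}$. We expand it to $\nu$ and to all $\alpha_A$ simultaneously. We give the symbols of $\TN$ their standard meaning and let $\sat(i,\vec a)$ hold iff $\varphi_i(\vec a)$ does. If $W_\kappa(i,j,k)$ holds in $\M$, it holds in $\mathbb N$, and so the corresponding clause is satisfied. Thus $\M$ expands to $\alpha$.

We show that $\alpha\vdash U$. The finite models of $\alpha$ satisfy $U$ because of $\nu$. An infinite model has $\mathbb N$ as an initial segment, so it satisfies all clauses for standard indices. For a $b$-ary symbol $R$ of the stock, with $\varphi_j=R(x_1,\dots,x_b)$, define $R(a_1,\dots,a_b)$ as $\sat(j,a_1,\dots,a_b,a_b,\dots,a_b)$. By (1) and (2), $\sat(i,\vec a)$ is equivalent to $\varphi_i(\vec a)$ for atomic $\varphi_i$. By (3)--(5), this extends to all $\varphi_i$. By (6), all $\alpha_A$ hold, and hence so does $U$.

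Lemma~\ref{reduce} now shows that $U$ is \fa.
\end{proof}

\begin{corollary}\label{finvar}
Suppose $U$ has a recursively enumerable axiomatization with boundedly many variables. Then $U$ is \fa\ iff $\Fin(U)$ is in \textup{NP}.
\end{corollary}

\begin{proof}
Each axiom is its own certificate.
\end{proof}

\begin{corollary}\label{words}
Suppose $U$ is a recursively enumerable extension of $\LIN$ and all its symbols other than $<$ are unary. Then $U$ is \fa\ iff $\Fin(U)$ is in \textup{NP}.
\end{corollary}

\begin{proof}
Over $\LIN$, each sentence of this language is equivalent to one with three variables \cite{IK}. We find the latter by searching for a proof of the equivalence.
\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{main}
Let $\CC$ be a class of graphs.
\begin{enumerate}[a.]
\item Suppose $\CC$ is effectively nowhere dense. Let $U$ be a recursively enumerable theory, of any signature, whose finite models have their Gaifman graphs in $\CC$. Then $U$ is \fa\ iff $\Fin(U)$ is in \textup{NP}.
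\item Assume $\OW$. Suppose $\CC$ is in \textup{NP}, is closed under subgraphs, and is not effectively nowhere dense. Then there is a recursively enumerable theory $U$ of graphs with $\Fin(U)=\CC$ that is not \fa.
\end{enumerate}
\end{theorem}

\noindent
This section is devoted to (b). Part (a) is proved in Section~\ref{sparse}. We first extract a computation from a finite extension of $\LNP$. For a circuit $\psi(u,y)$ with one output, let $Y_\psi$ be the set of strings $u$ such that $\psi(u,y)=1$ for some string $y$.

\begin{theorem}\label{search}
Given a sentence $\alpha\vdash\LNP$ and a rational $\varepsilon\in(0,1]$, we can compute a number $T$ such that the following holds for all $m\geq T$.

Suppose every model of $\LNP$ with at most $2^m$ elements expands to $\alpha$. Then, for every circuit $\psi$ of size at most $m$, there is an $(\varepsilon m,T)$-network that, for at least $|Y_\psi|/T$ inputs $u$, outputs a $y$ with $\psi(u,y)=1$.
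\end{theorem}

\noindent
The idea is that a proof from $\alpha$ finds the least solvable instance in a list, with the help of a bounded number of counterexamples. If the list is longer than this bound, the proof has to solve some instance unaided. The bound depends on the number of variables that describe the list. So we must fix that number first, and only afterwards choose the length of the list. We achieve this by letting the instances overlap.

\begin{proof}
In this proof a \emph{constant} is a number computed from $\alpha$ and $\varepsilon$ alone, and $m$ exceeds a suitable constant. A function is \emph{easy} if it has an $(\varepsilon m,T')$-network for a constant $T'$. Functions with circuits of size $O(m)$ are easy. So are functions with $O(m)$ output bits that depend on a fixed set of at most $\varepsilon m$ input bits. A composition of a constant number of easy functions is easy. Let $c\geq5$ be a width of $\alpha$.

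\medskip\noindent
\emph{We make the solvable instances dense.}
We may assume that $Y:=Y_\psi$ is non-empty. Let $\ell:=\lfloor\log_2|Y|\rfloor\leq m$, and choose $h$ with $\ell$ output bits as in Fact~\ref{hash}. The expected number of pairs $(u,u')\in Y^2$ with $h(u)=h(u')$ is at most $|Y|+2^{-\ell}|Y|^2\leq2^{1-\ell}|Y|^2$. Fix an $h$ within this bound. By the Cauchy-Schwarz inequality, $|h(Y)|\geq2^{\ell-1}$.

With a variable for each gate, we write the condition `$h(u)=v$ and $\psi(u,y)=1$' as a conjunction $\chi(v,z)$ of clauses in at most three variables. Here $z$ contains $u$ and $y$ and has at most $C_0m$ bits, for an absolute constant $C_0$. Say that $z$ \emph{solves} $v$ if $\chi(v,z)$ holds. At least half of the $v\in\{0,1\}^\ell$ are solvable. For each of these we fix a solution $z(v)$.

It suffices to find an easy function that solves a constant fraction of all $v$. Indeed, if the solution it gives for $v$ contains $u$ and $y$, then its composition with $h$ finds $y$ on input $u$. Different $v$ yield different $u$, and $2^\ell>|Y|/2$.

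\medskip\noindent
\emph{We choose an instance of $\LNP$.}
Let $w:=\lfloor\varepsilon m/c\rfloor$ and $d:=\lceil2/\varepsilon\rceil$. Take a constant $k\geq2$ with $kw\geq\max(d,C_0)\,m$. Let $\vec s$ and $\vec z$ be $k$-tuples of variables, and write $x_1,\dots,x_{2k}$ for their concatenation. For each triple $\iota=(a_1,a_2,a_3)$ with $1\leq a_1<a_2<a_3\leq2k$, take a variable $p_\iota$. We put
\[ \theta(i,\vec z):=\bigwedge_\iota Q(p_\iota,i,x_{a_1},x_{a_2},x_{a_3}). \]
The $\vec p$ and $\vec s$ are parameters, which from now on we treat as individual constants.

Bring $\alpha$ into negation normal form and give each existential subformula a Skolem function of its free variables. We obtain a universal sentence $\alpha^{\mathsf s}$ all of whose symbols have arity at most $c$. Take new individual constants $i^\circ,\vec z^{\,\circ}$ and new $(k+1)$-ary function symbols $J$ and $\vec Z=Z_1,\dots,Z_k$. Since $\alpha$ proves the least number principle for $\exists\vec z\,\theta(i,\vec z)$, the sentences $\alpha^{\mathsf s}$ and $\theta(i^\circ,\vec z^{\,\circ})$ are jointly inconsistent with the universal closure of
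\[ (\dag)\qquad\theta(i,\vec z)\to\bigl(J(i,\vec z)<i\wedge\theta(J(i,\vec z),\vec Z(i,\vec z))\bigr). \]
By Herbrand's Theorem, there is a finite set $\mathcal T$ of closed terms such that the instances of $(\dag)$ with terms from $\mathcal T$ already give the inconsistency. We take $\mathcal T$ to be closed under subterms and to contain $i^\circ$. We can find it by a proof search, so $t:=|\mathcal T|$ and $N:=4t$ are constants.

\medskip\noindent
\emph{We build a finite model.}
A \emph{seed} is a string $s$ of $kw$ bits. We arrange its first $d\ell$ bits in $\ell$ rows and $d$ columns, numbered from $0$. For $i<N$, the string $v_i(s)\in\{0,1\}^\ell$ takes from row $a$ the entry whose column is the $i$-th digit of $a$ in base $d$. Let $i\neq j$. Among any $d^N$ consecutive numbers, the $i$-th and $j$-th digits agree for a fraction $1/d$. So $v_i$ and $v_j$ share at most $\ell/d+d^N\leq\varepsilon m$ positions of the seed.

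We pad $z$ to $kw$ bits and cut both $s$ and $z$ into $k$ words of $w$ bits. We identify words with numbers below $2^w$. Let $\M$ have these numbers as its domain, with their usual order. Interpret the $p_\iota$ by distinct elements. For $\iota=(a_1,a_2,a_3)$, let $Q(p_\iota,i,b_1,b_2,b_3)$ hold iff $i<N$ and every clause of $\chi(v_i(s),z)$ whose variables lie in the words $a_1,a_2,a_3$ of $sz$ is true when these words are $b_1,b_2,b_3$. No other tuples belong to $Q$. Then, for every seed $s$,
\[ \M\models\theta(i,\vec z)\quad\text{iff}\quad i<N\text{ and $z$ solves }v_i(s). \]
Since $\M$ is a model of $\LNP$ with at most $2^m$ elements, it expands to $\alpha^{\mathsf s}$. We fix one expansion, the same for all seeds.

\medskip\noindent
\emph{We evaluate the terms.}
Let $I(s)$ be the set of $i<N$ such that $v_i(s)$ is solvable. For non-empty $I\subseteq I(s)$, the \emph{run} for $(s,I)$ is the evaluation of the terms of $\mathcal T$ under the following interpretation.
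\begin{itemize}
\item $\vec s$ is $s$, $i^\circ$ is $\max I$, and $\vec z^{\,\circ}$ is $z(v_{\max I}(s))$.
\item Suppose that $\theta(i,\vec z)$ holds and that $I$ has elements below $i$, the largest being $j$. Then $J(i,\vec z):=j$ and $\vec Z(i,\vec z):=z(v_j(s))$.
\item In all other cases $J$ and $\vec Z$ have value $0$.
\end{itemize}
An index $j$ is \emph{disclosed} in the run if $j=\max I$, or if it is the $j$ of the second clause for some term of $\mathcal T$ that begins with $J$ or with one of the $\vec Z$. At most $t$ indices are disclosed. An index $i$ is \emph{solved} in the run if $i$ and some $\vec z$ with $\theta(i,\vec z)$ occur among the values of the terms of $\mathcal T$. Solved indices belong to $I(s)$.

We claim: if $|I(s)|>t$, then some $i\in I(s)$ is solved in the run for $(s,I(s)\setminus\{i\})$.

To see this, consider the run for $(s,I(s))$. Both $\alpha^{\mathsf s}$ and $\theta(i^\circ,\vec z^{\,\circ})$ hold, so one of the chosen instances of $(\dag)$ fails. By the definition of $J$ and $\vec Z$, it can fail only at $\min I(s)$. Hence $\min I(s)$ is solved. Let $i$ be the least member of $I(s)$ that is not disclosed. If $i=\min I(s)$, it is solved. Otherwise its predecessor $j$ in $I(s)$ is disclosed. As $j\neq\max I(s)$, this happens at arguments $(i',\vec z)$ that satisfy $\theta$. Then $i'$ is solved, and $j$ is its predecessor in $I(s)$. So $i'=i$, and again $i$ is solved. Since $i$ is not disclosed, an induction on terms shows that removing $i$ from $I(s)$ changes no value in the run. This proves the claim.

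\medskip\noindent
\emph{We find the easy function.}
Choose $s$ uniformly at random. Each $v_i(s)$ is uniform, so the expectation of $|I(s)|$ is at least $N/2$. It follows that $|I(s)|>N/4=t$ with probability at least $1/4$. By the claim, there is a single $i<N$ such that, with probability at least $1/(4N)$, the run for $(s,I(s)\setminus\{i\})$ is defined and solves $i$. We fix the bits of $s$ that are not used by $v_i$ in such a way that this bound is preserved.

Now $s$ is determined by $v:=v_i(s)$. For $j\neq i$, the string $v_j(s)$ depends on at most $\varepsilon m$ bits of $v$. So the set $I(s)\setminus\{i\}$, and the solutions $z(v_j(s))$ for its members $j$, are easy functions of $v$. The relation $Q$ and the Skolem functions read at most $cw\leq\varepsilon m$ bits. Hence the values of all terms in the run for $(s,I(s)\setminus\{i\})$ are easy functions of $v$. We test the constantly many $k$-tuples of these values and output one with $\theta(i,\vec z)$, if there is one. This solves a fraction at least $1/(4N)$ of all $v$.
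\end{proof}

\noindent
Theorem~\ref{search} gives all solvable instances equal weight, whereas $\OW$ weights a value by the number of its preimages. The next proof bridges this difference.

\begin{lemma}\label{bound}
Assume $\OW$. From a sentence $\alpha\vdash\LNP$ we can compute a number $n$ such that some model of $\LNP$ with at most $n$ elements does not expand to $\alpha$.
\end{lemma}

\begin{proof}
Take $C$, $\delta$ and $f=f_m$ as in $\OW$, with $\delta<1$ rational. For $g$ as in Fact~\ref{hash}, the condition `$f(x)=u$ and $g(x)=0$' has a circuit $\psi_g(u,x)$ of size at most $C'm$, for a fixed integer $C'\geq1$. Compute $T$ from $\alpha$ and $\varepsilon:=\delta/(2C')$ by Theorem~\ref{search}. Let $m\geq T$, and suppose that all models of $\LNP$ with at most $2^{C'm}$ elements expand to $\alpha$. We derive a contradiction for all $m$ beyond a bound computed from $T$.

Let $p(u)$ be the probability that $f(x)=u$, for uniform $x$. Put $b:=\lceil\delta m/2\rceil$ and $k:=\lfloor2/\delta\rfloor$. The range of $f$ is partitioned by the sets
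\[ V_j:=\{u\mid2^{-(j+1)b}<p(u)\leq2^{-jb}\},\qquad 0\leq j\leq k. \]
Let $\mu_j:=\sum_{u\in V_j}p(u)$ and $\kappa:=1/(8T)$. Choose $j$ with $\mu_j\kappa^{-j}$ maximal. Then
\[ \mu_j\geq\frac{\kappa^k}{k+1}\qquad\text{and}\qquad\sum_{j'>j}\mu_{j'}\leq2\kappa\mu_j. \]
Since $V_j$ is non-empty, $jb\leq m$. Let $g$ be pairwise independent with $m-jb$ output bits, and let $Y:=Y_{\psi_g}=f(g^{-1}(0))$. If $\lambda:=2^{jb}p(u)\leq1$, then, by inclusion and exclusion, the probability of $u\in Y$ lies between $\lambda-\lambda^2/2\geq\lambda/2$ and $\lambda$. Let $a:=|Y\cap V_j|$ and $a':=|Y\cap\bigcup_{j'>j}V_{j'}|$. The expectation of $a/T-a'$ is at least
\[ 2^{jb}\mu_j\Bigl(\frac1{2T}-2\kappa\Bigr)=\frac{2^{jb}\mu_j}{4T}. \]
Fix a $g$ for which $a/T-a'$ is at least this large.

Theorem~\ref{search} gives a $(\delta m/2,T)$-network that inverts $f$ on at least $a/T$ members of $Y$. At least $a/T-a'$ of them have $p(u)>2^{-(j+1)b}$. So a circuit of size $O(Tm2^{\delta m/2})$ inverts $f$ with probability at least $2^{-b}\kappa^k/(4T(k+1))$. Beyond a bound on $m$ that we can compute from $T$, this contradicts $\OW$.
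\end{proof}

\noindent
To pass to graphs, we code structures by subdivisions, as in the hardness proof of \cite{DKT}. The effectivity of Lemma~\ref{bound} is what makes the boundary exact.

\begin{proof}[Proof of Theorem~\ref{main}\textup(b\textup)]
The usual coding of structures by graphs has a gadget for each element and for each tuple; see \cite[Section 5.5]{Hod}. It provides a number $e$ and a one-dimensional, parameter-free, identity-preserving translation $\tau$ of $\Lambda$ into the language of graphs, such that every $\Lambda$-structure $\M$ with $n\geq2$ elements is defined by $\tau$ in a graph $G(\M)$ with at most $n^e$ vertices.

Attach three new leaves to each vertex of $G(\M)$, and then replace each edge by a path with $r$ inner vertices. Call the result $G_r(\M)$. It is a subgraph of $K^{(r)}_{4n^e}$, and it has at most $n^{e_r}$ vertices, for an $e_r\geq2$ computed from $r$. The old vertices are those of degree at least $3$, and two of them were adjacent iff their distance is now $r+1$. So we can compute a translation $\tau_r$ that defines $\M$ in $G_r(\M)$.

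Let $L_r$ say that $\tau_r$ defines a non-empty linearly ordered structure. The theory $U$ has the following axioms.
\begin{itemize}
\item The axioms for graphs.
\item $\neg\,\mathsf D_G$, for every finite graph $G\notin\CC$.
\item $L_r\to B^{\tau_r}$, for every $r$ and every axiom $B$ of $\LNP$.
\end{itemize}
As $\CC$ is decidable, $U$ is recursively enumerable. The axioms of the last group hold in all finite graphs, so $\Fin(U)=\CC$.

Suppose $U$ is \fa, and take $\alpha$ as in Lemma~\ref{reduce}(b). Let $\gamma_r$ consist of $\alpha$, $L_r$, and the definitions according to $\tau_r$ of a fresh domain predicate $P$ and of fresh symbols $<$ and $Q$. We apply Lemma~\ref{room} with $\Lambda$ in the role of $\Sigma$, and put
\[ \alpha_r:=\gamma_r^{[e_r]}\vee(\LIN\wedge\forall x\,\forall y\;x=y). \]
Then $\alpha_r\vdash\LNP$. By Lemma~\ref{bound}, we compute an $n_r$ such that some model $\M$ of $\LNP$ with at most $n_r$ elements does not expand to $\alpha_r$. This $\M$ has at least two elements. If $G_r(\M)$ were in $\CC$, it would expand to $\gamma_r$, and $\M$ would expand to $\alpha_r$. So $G_r(\M)\notin\CC$. Since $\CC$ is closed under subgraphs, no member of $\CC$ contains $K^{(r)}_{4n_r^e}$. Hence $\CC$ is effectively nowhere dense, contrary to assumption.
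\end{proof}

\noindent
By Corollary~\ref{words}, the least number principle for an order with unary predicates is \fa. One binary predicate changes this.

\begin{corollary}\label{ordered}
Assume $\OW$. The theory of linearly ordered graphs with the least number principle is not \fa.
\end{corollary}

\begin{proof}
Suppose $\alpha$ is as in Lemma~\ref{reduce}(b) for this theory. Form $\alpha_0$ as in the preceding proof, adding to $\gamma_0$ that the order defined by $\tau_0$ is a restriction of the order of the graph. Then $\alpha_0\vdash\LNP$. For every finite model $\M$ of $\LNP$ with at least two elements, we can extend its order to $G_0(\M)$. So all finite models of $\LNP$ expand to $\alpha_0$. This contradicts Lemma~\ref{bound}.
\end{proof}

\begin{question}\label{Q1}
Can Corollary~\ref{ordered} be proved without $\OW$? By Theorem~\ref{search}, a lower bound against networks with a constant number of gates would be enough.
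\end{question}

\begin{question}\label{Q2}
Is the theory of finite fields \fa?
\end{question}

\section{The Case of Sparse Models}\label{sparse}
In view of Theorem~\ref{criterion}, part (a) of Theorem~\ref{main} is a consequence of the following result.

\begin{theorem}\label{cert}
Let $\CC$ be effectively nowhere dense, and let $\mathcal K$ be the class of $\Sigma$-structures with Gaifman graph in $\CC$. There is a $c$, depending only on $\Sigma$, such that we can compute from each $\Sigma$-sentence $A$ a certificate of width $c$ for $A$ over $\mathcal K$.
\end{theorem}

\noindent
The certificate will describe the recursion of \cite{GKS}: pass to neighbourhoods, isolate a vertex in each, and repeat. The number of rounds depends on $A$ but not on the structure, so no induction inside the model is needed. We have to see that each round can be described with a fixed number of variables, and that it is sound in arbitrary structures.

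Let $a\geq3$ bound the arities in $\Sigma$. A \emph{frame} is a structure, finite or infinite, with relations of arity at most $a$. Among these are a graph $E$ and an equivalence relation $\sim$ that contains $E$. We demand that distinct entries of a tuple in any relation other than $\sim$ are $E$-adjacent. Being a frame is expressed by a sentence of width $a$. We call the $\sim$-classes \emph{blocks}.

We write $d$ for the distance in $E$. For tuples, $d(\vec x,\vec y)$ is the least distance between an entry of $\vec x$ and an entry of $\vec y$. By reusing variables, each statement $d(x,y)\leq i$ can be written with three variables.

Let $r_j:=4^j$. The class $\mathsf F_j$ consists of the Boolean combinations of the following formulas.
\begin{itemize}
\item Atomic formulas that do not contain $\sim$.
\item Formulas $d(x,y)\leq i$, for $i\leq r_j$.
\item If $j>0$, \emph{local} quantifications $\exists y\,(d(x,y)\leq i\wedge\varphi)$, for $i\leq3r_{j-1}$ and $\varphi\in\mathsf F_{j-1}$.
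\item If $j>0$, \emph{global} quantifications $\exists y\,(x\sim y\wedge\varphi)$, for $\varphi\in\mathsf F_{j-1}$.
\end{itemize}
In the quantifications, $x$ and $y$ are distinct variables. The class $\mathsf L_j$ is defined in the same way, without global quantifications at any level. Both hierarchies are cumulative.

The next two lemmas are a version of the rank-preserving locality theorem of \cite{GKS}. Closely related calculi of distance atoms and local quantifiers appear in \cite{DT,GS}. We give the proofs because we need the exact form of the side conditions.

\begin{lemma}\label{split}
Let $\varphi\in\mathsf L_j$.
\begin{enumerate}[a.]
\item The truth value of $\varphi(\vec b)$ in a frame is preserved in every substructure that contains all elements within distance $r_j$ of $\vec b$.
\item Divide the free variables of $\varphi$ into $\vec x$ and $\vec y$. We can compute a Boolean combination of $\mathsf L_j$-formulas $\eta(\vec x)$ and $\theta(\vec y)$ that is equivalent to $\varphi$, in all frames, whenever $d(\vec x,\vec y)>r_j$.
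\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $\varphi$, using $3r_{j-1}+r_{j-1}=r_j$. For (a), the substructure contains all paths of length at most $r_j$ that start in $\vec b$. It also contains the $r_{j-1}$-ball around each element in the range of an outermost local quantifier.

For (b), atomic formulas and distance formulas that involve both $\vec x$ and $\vec y$ are false. Consider $\exists z\,(d(x,z)\leq i\wedge\varphi_0)$, where, say, $x$ is in $\vec x$. For the relevant $z$ we have $d(\vec xz,\vec y)>r_{j-1}$. So we may replace $\varphi_0$ by a disjunction of formulas $\eta(\vec x,z)\wedge\theta(\vec y)$ with $\eta,\theta\in\mathsf L_{j-1}$. We distribute the quantifier over the disjunction and move each $\theta$ out of its scope.
\end{proof}

\begin{lemma}\label{local}
Given $\varphi(x)\in\mathsf F_q$, we can compute a three-variable sentence $\delta$ and a formula $\theta(x)\in\mathsf L_q$, both with additional unary predicates, such that a frame satisfies $\forall x\,\varphi$ iff it expands to $\delta\wedge\forall x\,\theta$.
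\end{lemma}

\begin{proof}
We assign to each $\varphi(\vec x)\in\mathsf F_j$ a formula $\varphi^\circ(\vec x)\in\mathsf L_j$ and a finite set $\Delta$ of side conditions on new unary predicates. Each side condition has three variables or has the form $\forall x\,\zeta(x)$ with $\zeta\in\mathsf L_j$. Every frame will expand to $\Delta$. In every frame satisfying $\Delta$, the formulas $\varphi$ and $\varphi^\circ$ will agree on tuples that lie in one block. The lemma follows by taking for $\delta$ the conjunction of the three-variable conditions, and for $\theta$ the conjunction of $\varphi^\circ$ and the $\zeta$.

We proceed by induction, always using fresh predicates. Only a global quantification needs attention. By the induction hypothesis, we may take it to be $\exists y\,(x_1\sim y\wedge\chi(\vec x,y))$, with $\chi\in\mathsf L_{j-1}$ and $\vec x=x_1,\dots,x_k$. Let $r:=r_{j-1}$. The case $d(\vec x,y)\leq r$ is expressed by $k$ local quantifications. By Lemma~\ref{split}(b), the other case is a disjunction of formulas
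\[ \eta(\vec x)\wedge\exists y\,(x_1\sim y\wedge d(\vec x,y)>r\wedge\xi(y)), \]
with $\eta,\xi\in\mathsf L_{j-1}$. For each disjunct we introduce predicates $C$, $Z_0,\dots,Z_k$ and $D_0,\dots,D_k$, with the following side conditions.
\begin{itemize}
\item $\forall y\,(C(y)\leftrightarrow\xi(y))$.
\item Each $Z_i$ is contained in $C$ and has at most one element in each block.
\item For $i\neq i'$, the elements of $Z_i$ have distance more than $2r$ from those of $Z_{i'}$.
\item If a block misses some $Z_i$, then each of its elements in $C$ is within distance $2r$ of $Z_0\cup\dots\cup Z_k$.
\item $D_i(x)$ holds iff the block of $x$ has an element of $Z_i$ at distance more than $r$ from $x$.
\end{itemize}
All but the first can be written with three variables. In any frame we satisfy them by choosing the elements of the $Z_i$ greedily in each block. We claim that, for $\vec x$ in one block, the existential formula above is equivalent to the $\mathsf L_j$-formula
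\[ \bigvee_{i=0}^k\bigwedge_{l=1}^kD_i(x_l)\;\vee\;\bigvee_{l=1}^k\exists y\,(d(x_l,y)\leq3r\wedge C(y)\wedge d(\vec x,y)>r). \]
Each disjunct plainly supplies a witness. Conversely, let $y$ be a witness and suppose the first disjunction fails. Then every element of $Z_0\cup\dots\cup Z_k$ in the block is within distance $r$ of some $x_l$. No $x_l$ serves for two different $Z_i$, so the block misses some $Z_i$. Hence $y$ is within distance $2r$ of one of these elements, and so within distance $3r$ of some $x_l$.
\end{proof}

\noindent
We turn to a single round of the recursion. We describe many-sorted structures by means of unary predicates for the sorts. This costs no variables.

\begin{lemma}\label{round}
There is a $c_0\geq a$, depending only on $a$, for which the following holds. From a signature for frames $\M$ and a formula $\varphi(x)\in\mathsf F_q$, we can compute a signature for frames $\M'$, a formula $\varphi'(x)\in\mathsf F_q$, and a sentence $\sigma$ of width $c_0$ about two-sorted structures $(\M,\M')$ with additional relations, such that:
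\begin{enumerate}[i.]
\item In every model of $\sigma$, both $\M$ and $\M'$ are frames, and $\M'\models\forall x\,\varphi'$ implies $\M\models\forall x\,\varphi$.
\item Let $\M$ be a finite frame with $\M\models\forall x\,\varphi$. Let $\mathcal X$ be a family of subsets of $\M$ such that each $r_q$-ball lies in a member, and let $s_X\in X$ for $X\in\mathcal X$. Then $\M$ is the first sort of a model of $\sigma$ in which $\M'\models\forall x\,\varphi'$ and $\M'$ has one block for each $X\in\mathcal X$. The graph of this block is the graph induced on $X$, without the edges at $s_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ and $\theta$ from Lemma~\ref{local}. The sentence $\sigma$ says that the first sort is a frame $\M^+$ that expands $\M$ and satisfies $\delta$. It says that the second sort carries a frame $\N$, in a copy of the signature of $\M^+$, together with subsets $\core$ and $S$ and a function $\pi:\N\to\M^+$, subject to the following conditions.
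\begin{enumerate}[1.]
\item On each block of $\N$, the map $\pi$ is an embedding for all relations except $\sim$.
\item $\pi$ maps $\core$ onto $\M^+$. For $u\in\core$, the $r_q$-ball around $\pi(u)$ lies in the image of the block of $u$.
\item $S$ has exactly one element in each block of $\N$.
\end{enumerate}
Finally, $\sigma$ defines $\M'$. It has the domain and the blocks of $\N$, the predicates $\core$ and $S$, and the following relations.
\begin{itemize}
\item For $i\leq r_q$, the set $H_i$ of elements within $\N$-distance $i$ of $S$.
\item For each relation $R$ of $\N$ other than $\sim$, and each proper subset $I$ of its argument places, a relation $R_I$ on the remaining places. It holds of a tuple iff the tuple lies in one block, avoids $S$, and satisfies $R$ after the element of $S$ in that block is inserted at the places in $I$.
\item For $I$ the set of all places, the unary predicate $R_I:=\{s\in S\mid R(s,\dots,s)\}$.
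\end{itemize}
The graph of $\M'$ is $E_\emptyset$, which is the graph of $\N$ without the edges at $S$. Thus $\M'$ is a frame. Each of the conditions and definitions can be written with a number of variables that depends only on $a$.

We translate $\mathsf L_j$-formulas $\chi$ about $\N$, for $j\leq q$, into $\mathsf F_j$-formulas $\chi^\ast$ about $\M'$. Let $d'$ be the distance in $\M'$. The translation keeps identities and commutes with the connectives.
\begin{itemize}
\item $R(\vec x)$ becomes $\bigvee_I(\bigwedge_{l\in I}S(x_l)\wedge R_I(\vec x_I))$. Here $\vec x_I$ is $\vec x$ without the places in $I$, or $x_1$ if no place remains.
\item $d(x,y)\leq i$ becomes $d'(x,y)\leq i\vee\bigvee_{i_0+i_1=i}(H_{i_0}(x)\wedge H_{i_1}(y))$.
\item $\exists y\,(d(x,y)\leq i\wedge\chi)$ becomes
\[ \exists y\,(d'(x,y)\leq i\wedge\chi^\ast)\vee\bigvee_{i_0+i_1=i}\bigl(H_{i_0}(x)\wedge\exists y\,(x\sim y\wedge H_{i_1}(y)\wedge\chi^\ast)\bigr). \]
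\end{itemize}
A path in $\N$ either avoids $S$ or passes through the unique element of $S$ in its block. So, by induction, $\chi$ in $\N$ and $\chi^\ast$ in $\M'$ agree on tuples that lie in one block. We put $\varphi'(x):=(\core(x)\to\theta^\ast(x))$.

Consider any model of $\sigma$ and any $u\in\core$. We apply Lemma~\ref{split}(a) to the block of $u$ in $\N$ and to its image in $\M^+$. Since $\theta$ does not contain $\sim$, we find that $\N\models\theta(u)$ iff $\M^+\models\theta(\pi(u))$. Hence $\M'\models\forall x\,\varphi'$ iff $\M^+\models\forall x\,\theta$. By Lemma~\ref{local}, this gives (i).

For (ii), expand $\M$ to a model $\M^+$ of $\delta\wedge\forall x\,\theta$. Let $\N$ be the disjoint union of the substructures of $\M^+$ on the sets $X\in\mathcal X$, with the summands as its blocks. Let $\pi$ be the natural map and let $S$ consist of the $s_X$. Let $\core$ consist of the $u$ such that the $r_q$-ball around $\pi(u)$ lies in the image of the block of $u$. This is the desired model.
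\end{proof}

\noindent
The index $q$ is the same before and after a round. Hence one radius serves for all rounds.

\begin{proof}[Proof of Theorem~\ref{cert}]
Let $A$ have quantifier rank $q$. We make a $\Sigma$-structure into a frame $\M_0$ by adding its Gaifman graph as $E$ and the total relation as $\sim$. Write $A$ with existential quantifiers only, and make each of them a global quantification guarded by one fresh variable $x$. We obtain $\varphi_0(x)\in\mathsf F_q$ such that $\forall x\,\varphi_0$ is equivalent to $A$ in $\M_0$.

By Fact~\ref{gks}, we compute a bound $\ell\geq1$ on the $2r_q$-depth, and then a number $D$ for $r:=r_q$ and $\varepsilon:=1/\ell$. We apply Lemma~\ref{round} $\ell$ times, obtaining formulas $\varphi_1,\dots,\varphi_\ell\in\mathsf F_q$ and sentences $\sigma_i$ about $(\M_i,\M_{i+1})$, for $i<\ell$. Let $\delta$ and $\theta$ be given by Lemma~\ref{local} for $\varphi_\ell$. In a frame without edges, $d(x,y)\leq i$ means $x=y$. So we can compute a quantifier-free $\theta_0(x)$ that is equivalent to $\theta$ in such frames.

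Let $\gamma$ be the following statement about sorts $\M_0,\dots,\M_\ell$, where $P$ names the sort $\M_0$.
\begin{itemize}
\item $\M_0$ is the frame obtained from its $\Sigma$-reduct as above.
\item $\sigma_0,\dots,\sigma_{\ell-1}$ hold.
\item $\M_\ell$ has no edges and, with the extra unary predicates, satisfies $\delta\wedge\forall x\,\theta_0$.
\end{itemize}
This sentence has width $c_0$. In any model of $\gamma$ we have $\M_\ell\models\forall x\,\varphi_\ell$. By $\ell$ applications of Lemma~\ref{round}(i), the $P$-part satisfies $A$. Thus $\gamma^{[3]}\vdash A$.

Now take a member of $\mathcal K$ that satisfies $A$, with $n$ elements and Gaifman graph $G$. We construct $\M_0,\dots,\M_\ell$ such that $\M_i\models\forall x\,\varphi_i$, such that $|\M_i|\leq(Dn^{1/\ell})^in$, and such that the graph of each block of $\M_i$ is isomorphic to a subgraph of $G$ and has $2r_q$-depth at most $\ell-i$. These conditions hold for $\M_0$. Given $\M_i$ with $i<\ell$, cover each block by Fact~\ref{gks}(b). Each member $X$ of these covers has radius at most $2r_q$, so the definition of depth provides a vertex $s_X$. Lemma~\ref{round}(ii) yields $\M_{i+1}$.

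The frame $\M_\ell$ has no edges. So we obtain a model of $\gamma$ with at most $n_0n^2$ elements, where $n_0:=(\ell+1)D^\ell$. If $n\geq n_0$, our structure expands to $\gamma^{[3]}$, by Lemma~\ref{room}.

It remains to treat the finitely many models of $A$ with fewer than $n_0$ elements. Each of them is described up to isomorphism by a sentence of width $a$ that names its elements by fresh unary predicates. The disjunction of these sentences and $\gamma^{[3]}$ is a certificate of width $3c_0$.
\end{proof}

\noindent
This completes the proof of Theorem~\ref{main}. Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT} have recently extended the tractability of model checking from nowhere dense to monadically dependent classes of graphs.

\begin{question}\label{Q3}
Does Theorem~\ref{cert} extend to effectively monadically dependent classes of graphs?
\end{question}

\appendix

\section{List of Questions}
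\begin{enumerate}[Q1.]
\item Can one show without any hypothesis that the least number principle for ordered graphs is not \fa? (Question~\ref{Q1}.)
\item Is the theory of finite fields \fa? (Question~\ref{Q2}.)
\item Are there computable certificates of bounded width over every effectively monadically dependent class of graphs? (Question~\ref{Q3}.)
\end{enumerate}

\end{document}
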